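\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\vspace{4mm}}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\QQ{\mathbb{Q}}
\def\WW{\mathbb{W}}\def\HH{\mathbb{H}}
\def\bE{\mathbf{E}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}
\def\bw{\mathbf{w}}\def\bW{\mathbf{W}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}\def\cJ{\mathcal{J}}\def\cW{\mathcal{W}}
\def\ep{\epsilon}\def\de{\delta}\def\la{\lambda}\def\one{\mathbf{1}}
\def\conv{\rightsquigarrow}

\begin{document}
\title{\large\bf Uniqueness of the Brownian snake\\ in random environment}
\author{Claude}
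\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the snake that explores a system of Brownian particles branching in a random environment. Mytnik, Xiong and Zeitouni proved tightness for bounded covariances and left the uniqueness of the limit open. We prove convergence, conditionally on the environment and with or without a reflecting barrier, and identify the limit through a matrix-valued log-Laplace equation. The covariance may be singular, up to Dalang's condition. In a smooth environment the limit solves a well-posed martingale problem.
\end{abstract}

\section{Introduction}
\subsection{Superprocesses in random environments}

Fix $x_0\in\RR^d$ and consider the following system, indexed by $n$. Particles of generation $0$ start from $x_0$. A particle of generation $k$ performs a Brownian motion during $[k/n,(k+1)/n]$. It is then replaced, at its final position $y$, by $j\ge0$ children with probability
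\[
m^j(1+m)^{-j-1},\qquad m=m^n_{k+1}(y).
\]
The mean numbers of children $m^n_k(\cdot)$, $k\ge1$, are i.i.d.\ measurable random fields and form the environment. Precisely, $m^n_k(x)$ is a fixed nonnegative Borel function of $(\omega^n_k,x)$, with $\omega^n_1,\omega^n_2,\ldots$ i.i.d.\ in a Polish space. Given the environment, particles behave independently.

Systems of this type go back to Mytnik \cite{M}. Mytnik, Xiong and Zeitouni \cite{MXZ} take $m^n_k=(2\sqrt n+\xi^n_k)/(2\sqrt n-\xi^n_k)$, where
\begin{equation}\label{mxz}
|\xi^n_k|\le\frac{\sqrt n}2,\quad \sup_n\EE|\xi^n_k(x)|^3<\infty,\quad
\EE\xi^n_k(x)=\frac{\nu}{\sqrt n},\quad {\rm Cov}(\xi^n_k(x),\xi^n_k(y))=g(x,y),
\end{equation}
and $\bar g(x)=g(x,x)$ is bounded. Start $\lfloor rn\rfloor$ particles, each of mass $1/n$. The scaling limit is the superprocess $X^r$ for which $X^r_0=r\de_{x_0}$ and $X^r_t(\phi)-\int_0^tX^r_s(\frac12\Delta\phi+(\nu+\frac12\bar g)\phi)ds$ is a continuous martingale with bracket
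\[
2\int_0^tX^r_s(\phi^2)ds+\int_0^t\!\iint g(x,y)\phi(x)\phi(y)X^r_s(dx)X^r_s(dy)ds .
\]
The conditional law of such a process given the environment is described by a stochastic log-Laplace equation \cite{MX}; see \cite{CRZ,HXX} for recent applications. Nakashima \cite{N} constructed the analogous superprocess for space-time white noise in $d=1$.

\subsection{Brownian snake}

We use the formalism of \cite{LG}. Let $\cW$ be the space of stopped paths $w=(\bw,\zeta)$, where $\bw:\RR_+\to\RR^d$ is continuous and constant after the lifetime $\zeta$. The metric is $\sup|\bw-\bw'|+|\zeta-\zeta'|$, and $D_\cW$ is the corresponding Skorohod space. A {\em snake trajectory} is a continuous map $s\mapsto\WW_s=(\bW_s,Y_s)\in\cW$, starting from the path of lifetime $0$ at $x_0$, such that $\bW_s=\bW_t$ on $[0,\min_{[s,t]}Y]$ for $s<t$. Its {\em head} is
\[
H_s=(Y_s,\hat\WW_s),\qquad \hat\WW_s=\bW_s(Y_s).
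\]
The head determines the trajectory (cf.\ \cite{MM}): for $a\le Y_s$ we have $\bW_s(a)=\hat\WW_{s'}$, where $s'$ is the last visit of $Y$ to $a$ up to time $s$.

Fix a barrier $K\in(0,\infty]$ and put $N=\lfloor nK\rfloor$. The discrete snake $\WW^n=(\bW^n,Y^n)$, with head $H^n$, starts from the same trivial path and jumps at the times $j/n^2$. When its head is at $(k/n,x)$ with $0<k<N$, the path is prolonged by an independent Brownian piece of duration $1/n$ with probability $m^n_k(x)/(1+m^n_k(x))$. Otherwise it is shortened by $1/n$. The path is always prolonged if $k=0$, and always shortened if $k=N$.

Thus $\WW^n$ is the depth-first exploration of a sequence of family trees of the particle system, in which only the generations $k<N$ are kept. We write $\tau^n_r$ for the time of the $\lfloor rn\rfloor$-th return of $Y^n$ to $0$.

Theorem 1.1 of \cite{MXZ} states that, under \eqref{mxz} and for $K<\infty$, the sequence $\{\WW^n\}$ is $C$-tight, and that each limit point represents the superprocess:
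\begin{equation}\label{rep}
X^r_a(\phi)=\int_0^{\tau_r}\phi(\hat\WW_s)\,\ell^a(ds),\qquad a<K.
\end{equation}
Here $\ell^a$ is the local time of $Y$ at $a$, and $\tau$ is the inverse of $\ell^0$. Theorem 1.2 there gives the semimartingale decomposition of one functional of a limit point, in a smooth environment. Two problems are left open: the uniqueness of the limiting snake, and uniqueness for its martingale problem.

The convergence results that we know of concern environments that do not depend on the position. Then $Y^n$ is by itself a random walk in random environment; see \cite{Sei,MXZ}, and Buchanan \cite{Bu} for environments correlated in time. With spatial dependence $Y^n$ is not autonomous. Nor does uniqueness for $X^r$ settle the question, since $X^r$ records neither the genealogy nor the order of exploration.

\subsection{Our model and results}

Let $P_t$ be the Brownian semigroup and $p_t$ its kernel. Put
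\[
c_n=n(\EE m^n_1-1),\qquad \eta^n_k=m^n_k-\EE m^n_k,\qquad
g_n(x,y)=n\,\EE\,\eta^n_1(x)\eta^n_1(y),
\]
and $\eta^n_k(\phi)=\int\eta^n_k\phi\,dx$ for $\phi\in C_c(\RR^d)$. We make three assumptions.
\begin{itemize}
\item[(A1)] $b:=\sup_n\|c_n\|_\infty<\infty$, and $c_n\to c$ almost everywhere.
\item[(A2)] $\kappa(\de):=\limsup_n\kappa_n(\de)\to0$ as $\de\downarrow0$, where
\[
\kappa_n(\de)=\sup_{x,y}\frac1n\sum_{0\le k\le n\de}(P_{k/n}\otimes P_{k/n})|g_n|(x,y).
\]
\item[(A3)] $g_n\,dx\,dy$ converges vaguely to a signed Radon measure $\Gamma$, and for all $\phi\in C_c(\RR^d)$ and $\ep>0$,
$\ n\EE[\eta^n_1(\phi)^2;|\eta^n_1(\phi)|>\ep]\to0$.
\end{itemize}
Let $B$ be the centered Gaussian noise with $\EE B_s(\phi)B_t(\psi)=(s\wedge t)\Gamma(\phi\otimes\psi)$. We place the environments and $B$ on one probability space, in any way such that
\begin{equation}\label{couple}
B^n_t(\phi):=\sum_{k\le nt}\eta^n_k(\phi)\longrightarrow B_t(\phi)\quad\mbox{in }L^2,\qquad t\ge0,\ \phi\in C_c(\RR^d).
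\end{equation}
This is always possible. Lindeberg's and Skorohod's theorems give almost sure convergence for a countable dense set of $(t,\phi)$, and the convergence of the covariances then gives \eqref{couple}. We denote by $\bP^n$ the law of $\WW^n$ given the environment, and by $\bE^n$ the corresponding expectation.

To record the order of exploration we use test functions that do not commute. Let $\cC$ be the cone of real square matrices $A$, of an arbitrary fixed size, with $A+A^T$ nonnegative definite. For a bounded continuous $f:[0,K]\times\RR^d\to\cC$, define the ordered exponential $\Pi$ along a trajectory by
\[
\frac{d}{dt}\Pi_t=-\Pi_tf(H_t),\qquad\Pi_0=I.
\]
For $K<\infty$, consider the matrix equation
\begin{equation}\label{LL}
U(t,x)=\int_t^KP_{s-t}\big[(2f+cU-U^2)(s,\cdot)\big](x)\,ds+\int_t^K\!\!\int p_{s-t}(x-y)U(s,y)B(ds,dy),
\end{equation}
where the last integral is a backward It\^o integral. It has a unique solution in the class specified in Proposition \ref{prop:LL}. Our main result is the following.

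\begin{thm}\label{thm:1}
Assume (A1)--(A3), and let $K\in(0,\infty]$.
\begin{itemize}
\item[{\bf (a)}] There is a random law $\bP_B$ on snake trajectories such that $\bP^n\to\bP_B$ weakly on $D_\cW$, in probability. It is a measurable function of $B$, and this function depends only on $(K,x_0,c,\Gamma)$. In particular, $\WW^n\Rightarrow\WW$, where $\WW$ has law $\EE\bP_B$.
\item[{\bf (b)}] Let $K<\infty$. Then $\ell_t=\lim_{\ep\downarrow0}\frac1{2\ep}\int_0^t\one_{\{Y_s\le\ep\}}ds$ exists in probability and is continuous in $t$. With $\tau_r=\inf\{t:\ell_t>r\}$, the convergence in (a) holds jointly with that of $(\tau^n_r)_{r\in\QQ_+}$ to $(\tau_r)_{r\in\QQ_+}$. For all $r>0$ and $f$ as above, $0<\tau_r<\infty$ and
\begin{equation}\label{char}
\bE_B\,\Pi_{\tau_r}=e^{-rU(0,x_0)}\qquad a.s.
\end{equation}
These identities determine $\bP_B$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:mxz}
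Condition \eqref{mxz} implies (A1)--(A3), with $c=\nu+\bar g/2$ and $\Gamma=g\,dx\,dy$. Hence the whole sequence in Theorem 1.1 of \cite{MXZ} converges, and the snake in \eqref{rep} is unique in law.
\end{cor}

No continuity of $g$ is needed. For scalar $f$, \eqref{char} is the conditional log-Laplace formula for $2\int_0^KX^r_a(f(a,\cdot))da$. Outside the setting of \eqref{mxz}, it is only in this integrated form that we relate the snake to a superprocess.

The next result shows that (A2) reaches the exact threshold for stationary Gaussian environments. Let $\gamma$ be a nonnegative, nonnegative definite tempered measure on $\RR^d$. Let $\Xi^n_k$ be i.i.d.\ centered Gaussian fields with covariance $n^{-1}(\gamma*p_{1/n})(x-y)$, and set $m^n_k=\exp(\Xi^n_k-\frac12{\rm Var}\,\Xi^n_k)$.

\begin{prop}\label{prop:dalang}
If Dalang's condition \cite{Da}
\begin{equation}\label{dalang}
\int_0^1(\gamma*p_s)(0)\,ds<\infty
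\end{equation}
holds, then (A1)--(A3) hold, $c=0$, and $B$ has spatial covariance $\gamma$. If \eqref{dalang} fails and $K<\infty$, then $\tau^n_r\to0$ in probability for every $r$, so the conclusion of Theorem \ref{thm:1}(b) is false.
\end{prop}

Thus Theorem \ref{thm:1} covers space-time white noise in $d=1$, and the kernels $|x|^{-a}$ with $0<a<2\wedge d$.

We turn to the martingale problem, in the setting of Theorem 1.2 of \cite{MXZ}. Let $K<\infty$. Let $V_t(x)$ be a Gaussian field with mean $\nu t$ and covariance $(s\wedge t)g(x,y)$, where $g$ is bounded, and suppose that $V$ and its first two spatial derivatives are a.s.\ jointly continuous. Take $B_t(\phi)=\int(V_t-\nu t)\phi\,dx$ and $c=\nu+\bar g/2$. For $\psi\in C^{1,2}([0,K]\times\RR^d)$ put
\[
h=e^{-V}\psi,\qquad \cA h=e^{-V}\partial_t\psi+\tfrac12\Delta h,\qquad F_h(w)=\int_0^\zeta h(a,\bw(a))\,da .
\]
For $V=0$ these are functionals of the type used by Dhersin and Serlet \cite{DS}.

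Fix a realization of $V$. An adapted random snake trajectory with $Y\le K$ {\em solves the martingale problem} if, for all $\psi$,
\begin{equation}\label{MP}
F_h(\WW_t)=\frac12\int_0^t\cA h(H_s)\,ds+\int_0^th(H_s)\,(d\beta_s+d\ell^0_s-d\ell^K_s).
\end{equation}
Here $\beta$ is a Brownian motion of the filtration, and $\ell^0,\ell^K$ are continuous adapted nondecreasing processes, null at $0$, which grow only on $\{Y=0\}$ and $\{Y=K\}$ respectively. None of the three depends on $\psi$.

\begin{thm}\label{thm:2}
For almost every $V$, the martingale problem \eqref{MP} has a solution, and every solution has law $\bP_B$.
\end{thm}

\begin{rem}\rm
The identity in \cite{MXZ} is the case $\psi=1$. Taken alone it cannot characterize the snake: for $V=0$ it is satisfied by a reflected Brownian motion $Y$ together with constant paths $\bW_s\equiv x_0$.
\end{rem}

\begin{rem}\rm
Three constants differ by a factor $2$ from those printed in the arXiv version of \cite{MXZ}. The growth rate is $\nu+\bar g/2$ (see the appendix). Local times, being limits of rescaled numbers of upcrossings, are one half of the occupation densities. The drift for $\psi=1$ is $\frac14\Delta e^{-V}$ (see \eqref{onestep}).
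\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:2} contains two bounds on the particle system, and Section \ref{sec:3} derives tightness from them. Both use only the bound on $c_n$ in (A1). In Section \ref{sec:4} we solve \eqref{LL} and prove Theorem \ref{thm:1}. The argument combines the conditional log-Laplace method of \cite{MX} with an idea from rough path theory, that expected ordered exponentials serve as a characteristic function for a random path \cite{CL}. Theorem \ref{thm:2} is proved in Section \ref{sec:5}. The appendix treats Corollary \ref{cor:mxz} and Proposition \ref{prop:dalang}.

\medskip\noindent{\bf Notation.} For a matrix, $|A|$ is the Frobenius norm and $\|A\|$ the operator norm. The norm of $L^q(\PP)$ is $\|\cdot\|_q$. Constants $C$ do not depend on $n$, which is always taken large enough.

\section{Survival probability and fast crossings}\label{sec:2}

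Let $\cF_k$ be generated by $m^n_1,\ldots,m^n_k$ and by all the family trees up to the birth of generation $k$. Every particle counts as its own descendant. Since the environment is independent across generations, for any Borel set $A$ of paths and any one tree,
\begin{equation}\label{first}
\EE\,\#\{\mbox{particles of generation $k$ with ancestral path in $A$}\}\le e^{bk/n}\,\PP(\mbox{Brownian path}\in A).
\end{equation}

\begin{lemma}\label{lem:surv}
Given $\cF_k$, a particle of generation $k$ has a descendant in generation $k+j$ with probability at most $e^{bj/n}/(j+1)$.
\end{lemma}
\paragraph{Proof:}
Let $q_{k,j}(x)$ be this probability given the environment, for a particle born at $x$. Then
\[
q_{k,j}\le P_{1/n}\Big[\frac{m^n_{k+1}q_{k+1,j-1}}{1+m^n_{k+1}q_{k+1,j-1}}\Big],
\]
and $q_{k+1,j-1}$ is independent of $m^n_{k+1}$. Put $y_j=\sup_{k,x}\EE q_{k,j}(x)$ and $\rho=1+b/n$. Jensen's inequality gives $1/y_j\ge1+1/(\rho y_{j-1})$. As $y_0=1$, we get $1/y_j\ge(j+1)\rho^{-j}$. Finally, $q_{k,j}$ is independent of $\cF_k$.\qed

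Call a particle $v$ of generation $k$ {\em $(J,M)$-fast} if it has a descendant $v'$ in generation $k+3J$ that is preceded by at most $M$ descendants of $v$, in the depth-first order of the tree or in that of its mirror image.

\begin{lemma}\label{lem:fast}
There is $\alpha=\alpha(b)>0$ such that, for integers $J\ge1$ and $0<M\le\alpha nJ$,
\[
\PP\big(v\mbox{ is $(J,M)$-fast}\,\big|\,\cF_k\big)\le\frac6J\,e^{bJ/n}e^{-\alpha J^2/M}.
\]
\end{lemma}
\paragraph{Proof:}
We may assume $M\ge J$, since otherwise the event is empty. Put
\[
\Lambda=\lceil e^{b+4}\rceil,\qquad\alpha=\frac1{3\Lambda},\qquad q=\lceil2M/J\rceil,\qquad L=\Lambda q\le \frac M{\alpha J}\le n.
\]
A fast particle has a descendant in generation $k+J$. By Lemma \ref{lem:surv} and symmetry, it suffices to bound the probability given $\cF_{k+J}$, for one of the two orders, by $3e^{-J/L}$. This is trivial if $L>J$, so let $L\le J$.

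For $k+J\le i<k+2J$, let $E_i\in\cF_{i+L}$ be the event that one of the first $q$ descendants of $v$ in generation $i$ has a descendant in generation $i+L$. Suppose that $v$ is fast, and consider the rank of the ancestor of $v'$ among the descendants of $v$ in generation $i$. These ranks sum to at most $M$, so at most $M/q\le J/2$ of them exceed $q$. Therefore $\sum_i\one_{E_i}\ge J/2$.

By Lemma \ref{lem:surv}, $\PP(E_i|\cF_i)\le e^b/\Lambda$, whence $\EE[\exp(4\cdot\one_{E_i})|\cF_i]\le2$. Split the indices into residue classes modulo $L$. Successive conditioning within each class, and H\"older's inequality across the classes, give
\[
\EE\Big[\exp\Big(\frac4L\sum_i\one_{E_i}\Big)\,\Big|\,\cF_{k+J}\Big]\le2^{1+J/L}.
\]
Markov's inequality yields the bound $2^{1+J/L}e^{-2J/L}\le2e^{-J/L}$.\qed

\section{Tightness of the snake}\label{sec:3}

In this section $K<\infty$ and $r>0$ are fixed, and constants may depend on them.

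\begin{prop}\label{prop:tight}
The sequence $\{\WW^n_{\cdot\wedge\tau^n_r}\}$ is $C$-tight in $D_\cW$, and its limit points are snake trajectories.
\end{prop}

We first treat the lifetime, and then the paths.

\begin{lemma}\label{lem:Y}
For $\de\le1$ and $\ep<\alpha\de/4$,
\[
\limsup_n\PP\Big(\sup_{s,t\le\tau^n_r,\ |t-s|\le\ep}|Y^n_t-Y^n_s|\ge\de\Big)\le C\de^{-2}e^{-\alpha\de^2/(16\ep)}.
\]
\end{lemma}
\paragraph{Proof:}
Let $J=\lfloor n\de/4\rfloor$ and $M=\ep n^2+1$. Suppose that $s<t\le s+\ep$ and $Y^n_t\ge Y^n_s+\de$. Let $k$ be the least multiple of $J$ with $k\ge nY^n_s$. The line of descent encoded by $\WW^n_t$ contains particles $v,v'$ of generations $k$ and $k+3J$, and both are first visited during $[s,t]$. Hence $v$ is $(J,M)$-fast. A decrease of $Y^n$ gives the same conclusion in the mirror order. By \eqref{first}, the first $\lfloor rn\rfloor$ trees contain on average at most $Cn/\de$ particles whose generation is a multiple of $J$. Now apply Lemma \ref{lem:fast}.\qed

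Let $\varpi_n(\de)$ be the largest oscillation of a path $\bW^n_s$, $s\le\tau^n_r$, over an interval of length $\de$. The next proof adapts the chaining argument of \cite[Section 4]{MXZ}.

\begin{lemma}\label{lem:W}
There is $C$ such that $\lim_{\de\downarrow0}\limsup_n\PP(\varpi_n(\de)>C\de^{1/4})=0$.
\end{lemma}
\paragraph{Proof:}
We consider only the first $\lfloor rn\rfloor$ trees. Let $J\le n\de$ be a power of $2$, and $k$ a multiple of $J$. Call a particle of generation $k+J$ bad if its ancestral path oscillates by more than $(J/n)^{1/4}$ on $[k/n,(k+J)/n]$, and it has a descendant in generation $k+2J-1$. By \eqref{first} and Lemma \ref{lem:surv}, the expected number of bad particles, summed over $k$ and $J$, is at most
\[
C\sum_J(n/J)^2e^{-\sqrt{n/J}/C}.
\]
This tends to $0$ with $\de$, uniformly in $n$. Also, with probability at least $1-Cn^2e^{-\sqrt n/C}$, no particle oscillates by more than $n^{-1/4}$ during its own life.

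Suppose that neither exception occurs. Take a path of lifetime $l/n$ and integers $a<a'<l$ with $a'-a\le n\de$. Consider the maximal dyadic intervals $[k,k+J]$ subject to $k\ge a$ and $k+2J\le a'+1$. They cover $[a,a']$, and there are at most three of each length. On each of them, rescaled by $1/n$, the path oscillates by at most $(J/n)^{1/4}$. Summing, and adding the pieces of duration $1/n$ at the ends, we get $\varpi_n(\de)\le C\de^{1/4}+Cn^{-1/4}$.\qed

\paragraph{Proof of Proposition \ref{prop:tight}:}
Lemma \ref{lem:W} gives tightness in $\cW$ at each fixed time. For $s<t\le\tau^n_r$, the paths $\bW^n_s$ and $\bW^n_t$ agree up to $\min_{[s,t]}Y^n$. So if $Y^n$ oscillates by at most $\de$ on $[s,t]$, the distance between $\WW^n_s$ and $\WW^n_t$ is at most $\de+2\varpi_n(\de)$. The two lemmas now give $C$-tightness. The agreement of the paths is preserved under locally uniform limits.\qed

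\section{The matrix log-Laplace equation and proof of Theorem \ref{thm:1}}\label{sec:4}

Until the last step of this section, $K<\infty$. Let $\cG_t=\sigma(B_s-B_t:s\ge t)$ and $\cG^n_k=\sigma(m^n_j:j>k)$. Let $\HH$ be the space of matrix-valued fields $v(t,x)$ on $[0,K]\times\RR^d$ that are bounded and continuous in $L^2$, with $v(t,x)$ measurable with respect to $\cG_t$.

The backward integral of $\one_{(s,s']}\,\phi\,X$, where $X\in L^2(\cG_{s'})$, is $X(B_{s'}(\phi)-B_s(\phi))$. It extends by linearity and continuity, using Burkholder's inequality in the form
\begin{equation}\label{BDG}
\Big\|\iint u\,dB\Big\|_q^2\le C_q\int ds\int\|u(s,y)\|_q\|u(s,y')\|_q\,|\Gamma|(dy,dy'),\qquad q\ge2.
\end{equation}
We write $\cJ$ and $\cI$ for the two integral operators in \eqref{LL}, so that the equation reads $U=\cJ(2f+cU-U^2)+\cI U$.

\begin{prop}\label{prop:LL}
Equation \eqref{LL} has a unique $\cC$-valued solution in $\HH$ that is bounded in every $L^q$, $q<\infty$. It satisfies $\sup\|U\|_2\le C\sup\cJ|f|$, with $C$ independent of $f$. For each $r>0$,
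\begin{equation}\label{limLL}
\bE^n\,\Pi_{\tau^n_r}\to e^{-rU(0,x_0)}\quad\mbox{in probability}.
\end{equation}
\end{prop}

The proof requires some preparation. By (A2) and the semigroup property, $\kappa(\de)<\infty$ for all $\de$. The term $k=0$ in $\kappa_n$, and the terms with $n/2\le k\le n$, give respectively
\begin{equation}\label{conseq}
\sup_x\|m^n_1(x)-1\|_2\to0,\qquad \sup_{z\in\RR^{2d}}\int_{|z'-z|\le1}|g_n(z')|\,dz'\le C.
\end{equation}
By lower semicontinuity, the second bound also holds for $|\Gamma|$, and
\begin{equation}\label{kato}
\sup_x\int_0^\de ds\int p_s(x-y)p_s(x-y')\,|\Gamma|(dy,dy')\le\kappa(\de).
\end{equation}

A {\em discrete field} is a measurable family $v^n_k(x)$, $0\le k\le N$, with $v^n_k$ measurable with respect to $\cG^n_k$. We write $v^n\conv v$ if $\sup_{k,x}\|v^n_k(x)\|_2\le C$, and $v^n_{k_n}(x_n)\to v(t,x)$ in $L^2$ whenever $(k_n/n,x_n)\to(t,x)$. In that case $v$ is continuous in $L^2$ and the convergence is locally uniform. For a Lipschitz map $G$ on matrices, we compare
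\begin{align}
v^n_k&=P_{1/n}\Big[m^n_{k+1}\Big(v^n_{k+1}-\frac1nG(v^n_{k+1})\Big)\Big]+\frac1n\varphi^n_k,\qquad v^n_N=0,\label{scheme}\\
v&=\cJ(\varphi+cv-G(v))+\cI v.\label{Geq}
\end{align}
For $G=0$, the next lemma is a convergence statement for polymer partition functions, of the kind proved in \cite{AKQ}.

\begin{lemma}\label{lem:lip}
Let $\varphi\in\HH$.
\begin{itemize}
\item[{\bf (a)}] There are discrete fields $\varphi^n\conv\varphi$.
\item[{\bf (b)}] Equation \eqref{Geq} has a unique solution $v\in\HH$, and $\varphi^n\conv\varphi$ implies $v^n\conv v$.
\item[{\bf (c)}] If $G=0$ and $\varphi$ is deterministic, then $\sup\|v\|_q\le C_q\sup|\cJ\varphi|$ for all $q<\infty$.
\end{itemize}
\end{lemma}
\paragraph{Proof:}
{\bf (a)} Take a measurable version of $\varphi^n_k(x)=\EE[\varphi(k/n,x)|\cG^n_k]$. It suffices to show that $\EE[X|\cG^n_{k_n}]\to X$ in $L^2$ when $X\in L^2(\cG_t)$ and $k_n/n\to t$. By density we may take $X$ to be a bounded continuous function of finitely many increments of $B$ after time $t$. By \eqref{couple}, such an $X$ is an $L^2$ limit of $\cG^n_{k_n}$-measurable variables, and the claim follows.

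{\bf (b)} Put $\tilde v=v-G(v)/n$ and $(\cI^nv)_k=\sum_{j=k+1}^NP_{(j-k)/n}[\eta^n_jv_j]$. Then \eqref{scheme} is equivalent to
\begin{equation}\label{mild}
v^n_k=\frac1n\sum_{j=k}^{N-1}P_{(j-k)/n}\varphi^n_j+\frac1n\sum_{j=k+1}^NP_{(j-k)/n}\big[c_n\tilde v^n_j-G(v^n_j)\big]+(\cI^n\tilde v^n)_k .
\end{equation}
For a discrete field $u$, the variables $\int u_j\eta^n_j\,dy$ are orthogonal, and
\begin{equation}\label{iso}
\Big\|\sum_j\int u_j\eta^n_j\,dy\Big\|_2^2\le\frac1n\sum_j\iint\|u_j(y)\|_2\|u_j(y')\|_2\,|g_n(y,y')|\,dy\,dy'.
\end{equation}
Use the norm $\sup_{k,x}e^{-\theta(N-k)/n}\|v_k(x)\|_2$. By \eqref{iso}, the squared operator norm of $\cI^n$ is at most $\kappa_n(\de)+e^{-2\theta\de}\kappa_n(K)$. The second sum in \eqref{mild} has Lipschitz constant at most $C/\theta$. Choose $\de$ small and then $\theta$ large. The right side of \eqref{mild} is then a contraction with ratio $1/2$ for all large $n$. By \eqref{BDG} and \eqref{kato}, the same holds for \eqref{Geq}.

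The Picard iterates therefore converge uniformly in $n$, and it remains to check that each term of \eqref{mild} respects $\conv$. In view of (a), this also shows that the right side of \eqref{Geq} maps $\HH$ into itself. For the first two sums it follows from (A1) and dominated convergence.

For the last term, let $v^n\conv v\in\HH$ and $(k_n/n,x_n)\to(t,x)$. Put $u^n_j(y)=p_{(j-k_n)/n}(x_n-y)v^n_j(y)$ and $u(s,y)=p_{s-t}(x-y)v(s,y)$. The times up to $t+\de$ contribute at most $C\kappa_n(2\de)$ to the second moment of $(\cI^nv^n)_{k_n}(x_n)$, and at most $C\kappa(\de)$ to that of $\cI v(t,x)$. This settles the case $t=K$, so suppose that $t+\de<K$.

After time $t+\de$, the integrands have uniform Gaussian decay in $y$, and they converge locally uniformly in $L^2$. Given $\ep>0$, a partition of unity thus provides times $t+\de=s_0<\dots<s_l=K$, finitely many points $y_a$ and functions $\phi_a\in C_c(\RR^d)$ such that, for large $n$,
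\[
\Big\|u^n_j(y)-\sum_a\phi_a(y)u^n_{\lfloor ns_i\rfloor}(y_a)\Big\|_2\le\ep e^{-|y|},\qquad ns_{i-1}<j\le ns_i,
\]
and likewise for $u$. By \eqref{iso}, \eqref{BDG} and \eqref{conseq}, these replacements cost at most $C\ep$ in $L^2$. We are left with
\[
\sum_{i,a}u^n_{\lfloor ns_i\rfloor}(y_a)\big(B^n_{s_i}(\phi_a)-B^n_{s_{i-1}}(\phi_a)\big).
\]
Each product converges in probability to its analogue for $u$ and $B$. Its two factors are independent, so its second moment converges too, and the convergence holds in $L^2$. Let $\ep\downarrow0$ and then $\de\downarrow0$.

{\bf (c)} Repeat the weighted estimate for \eqref{Geq} in $L^q$, using \eqref{BDG}. It bounds all the Picard iterates by $C_q\sup|\cJ\varphi|$, and Fatou's lemma applies.\qed

We next replace the square by a Lipschitz map, in the manner of Yosida. If $A\in\cC$ and $R>0$, then $\|e^{-A}\|\le1$ and $\|(I+A/R)^{-1}\|\le1$. Also, $\|S\|\le1$ implies $I-S\in\cC$. Hence
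\[
\Psi_R(A)=A(I+A/R)^{-1}=R\big(I-(I+A/R)^{-1}\big)
\]
maps $\cC$ into itself. It is $1$-Lipschitz there for $|\cdot|$, because
\[
\Psi_R(A)-\Psi_R(A')=(I+A/R)^{-1}(A-A')(I+A'/R)^{-1}.
\]
Let $\pi$ be the nearest point projection onto the closed convex cone $\cC$, and define
\[
G_R(A)=R\big(A-\Psi_R(\pi A)\big).
\]
For $A\in\cC$ we have $G_R(A)=A^2(I+A/R)^{-1}$ and $A^2-G_R(A)=A^2\Psi_R(A)/R$. Thus
\begin{equation}\label{err}
|A^2-G_R(A)|\le\vartheta_R(|A|)\quad(A\in\cC),\qquad\vartheta_R(z):=z^2\min(2,z/R).
\end{equation}
For $n\ge R$, the map
\begin{equation}\label{convex}
A\mapsto A-\frac1nG_R(A)=\Big(1-\frac Rn\Big)A+\frac Rn\Psi_R(\pi A)
\end{equation}
is $1$-Lipschitz, fixes $0$ and preserves $\cC$. Since $m^n_{k+1}$ is independent of $\cG^n_{k+1}$, two solutions $v,v'$ of \eqref{scheme} with $G=G_R$ and sources $\varphi,\varphi'$ satisfy
\begin{equation}\label{stab}
\EE|v_k-v'_k|\le\frac{e^{bK}}n\sum_{j=k}^{N-1}P_{(j-k)/n}\EE|\varphi_j-\varphi'_j|.
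\end{equation}
This bound needs only first moments, and its constant does not depend on $R$. By Lemma \ref{lem:lip}(a),(b), it passes to solutions of \eqref{Geq} with $G=G_R$ and sources in $\HH$:
\begin{equation}\label{stab2}
\sup\EE|v-v'|\le Ke^{bK}\sup\EE|\varphi-\varphi'|.
\end{equation}

\paragraph{Proof of Proposition \ref{prop:LL}:}
Consider the time interval during which the snake explores a particle of generation $k$, born at $x$, together with its descendants. Each jump is assigned the holding interval that precedes it. Let $S_k(x)$ be the expectation, given the environment, of the ordered exponential over this interval. Then $\|S_k\|\le1$.

Put $A_k(x)=\exp(-f(k/n,x)/n^2)$ and $S_N=I$. The subtrees of the children are conditionally independent and are explored one after another. Summing the geometric series, we find
\[
S_k=A_k\,P_{1/n}\Big[\big(I+m^n_{k+1}(I-S_{k+1})\big)^{-1}A_{k+1}\Big].
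\]
Hence the $\cC$-valued discrete field $U^n_k=n(I-S_k)$ satisfies
\begin{equation}\label{Un}
U^n_k=A_kP_{1/n}\big[\Psi_n(m^n_{k+1}U^n_{k+1})A_{k+1}\big]+\frac1nf^n_k,\qquad
f^n_k:=n^2(I-A_kP_{1/n}A_{k+1}).
\end{equation}
With $f^n_N=2f(N/n,\cdot)$, we have $f^n\conv2f$.

Let $Z^n$ solve the scalar equation \eqref{scheme} with $G=0$ and source $|f^n|$. Let $v^{n,R}$ solve \eqref{scheme} with $G=G_R$ and source $f^n$. By Lemma \ref{lem:lip}, $Z^n\conv Z$ and $v^{n,R}\conv v^R$, where $\sup\|Z\|_q\le C_q\sup\cJ|f|$. Backward induction, using \eqref{convex} and \eqref{Un}, gives
\[
|U^n|\le Z^n,\qquad|v^{n,R}|\le Z^n,\qquad v^{n,R}\in\cC.
\]
In the limit, $|v^R|\le Z$ and $v^R\in\cC$.

On $\cC$ we have $\Psi_n(A)=A-G_n(A)/n$. So $U^n$ solves \eqref{scheme} with $G=G_R$ and a source $f^n+e^n$, where
\[
|e^n_k|\le P_{1/n}\Big[\frac Cn\,m|U^n_{k+1}|+\big|mG_R(U^n_{k+1})-G_n(mU^n_{k+1})\big|\Big],\qquad m=m^n_{k+1}.
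\]
The first term accounts for removing $A_k$ and $A_{k+1}$ from \eqref{Un}. With $z=Z^n_{k+1}$, \eqref{err} bounds the expression in brackets by
\[
\frac Cn\,mz+m\,\vartheta_R(z)+|m-m^2|z^2+\vartheta_n(mz).
\]
The variables $m$ and $z$ are independent, so the expectation of this sum is bounded uniformly. Along any convergent sequence of space-time points, both $z$ and $mz$ converge to $Z$ in $L^2$, by \eqref{conseq}. Their squares are thus uniformly integrable, and the expectation tends to $\EE\vartheta_R(Z)\le\EE Z^3/R$. From \eqref{stab} and bounded convergence we obtain
\begin{equation}\label{close}
\limsup_n\EE\big|U^n_{k_n}(x_n)-v^R(t,x)\big|\le C/R\qquad\mbox{if }(k_n/n,x_n)\to(t,x),
\end{equation}
with $C$ independent of $R,t,x$.

It follows that $v^R$ is Cauchy in $L^1$ as $R\to\infty$, uniformly in $(t,x)$. As $|v^R|\le Z$, it converges uniformly in every $L^q$ to a $\cC$-valued $U\in\HH$ with $|U|\le Z$. By \eqref{err}, $G_R(v^R)\to U^2$ uniformly in $L^2$, so $U$ solves \eqref{LL}.

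Let $U'$ be any solution in the stated class. It solves \eqref{Geq} with $G=G_R$ and source $2f+G_R(U')-U'^2\in\HH$. By \eqref{stab2} and \eqref{err}, $\sup\EE|U'-v^R|\le C/R$. Hence $U'=U$.

Finally, \eqref{close} gives $U^n_0(x_0)\to U(0,x_0)$ in $L^1$. The trees are i.i.d.\ given the environment, so $\bE^n\Pi_{\tau^n_r}=(I-U^n_0(x_0)/n)^{\lfloor rn\rfloor}$, and \eqref{limLL} follows.\qed

Two more lemmas are needed. The first will identify the local time.

\begin{lemma}\label{lem:small}
Let $\chi\ge0$ be continuous on $\RR_+$, with support in $[0,2]$ and integral $1$, and let $\la>0$. Let $U^\ep$ correspond to the scalar function $f_\ep(t,x)=\frac\la{2\ep}\chi(t/\ep)$. Then $U^\ep(0,x_0)\to\la$ in $L^1$ as $\ep\downarrow0$. Moreover, for every $T$,
\begin{equation}\label{tauinf}
\lim_{r\to\infty}\limsup_n\PP(\tau^n_r\le T)=0.
\end{equation}
\end{lemma}
\paragraph{Proof:}
Let $2\ep<K$. By Proposition \ref{prop:LL}, $\sup\|U^\ep\|_2\le C\la$. Like its discrete approximations, $U^\ep$ vanishes for $t\ge2\ep$. Since $\cJ(2f_\ep)(0,x_0)=\la$, equation \eqref{LL} and \eqref{kato} give
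\[
\EE|U^\ep(0,x_0)-\la|\le C_\la\big(\ep+\kappa(2\ep)^{1/2}\big).
\]
Next, $\bP^n(\tau^n_r\le T)\le1\wedge(e^{T\|f_\ep\|_\infty}\bE^n\Pi_{\tau^n_r})$. By \eqref{limLL}, the left side of \eqref{tauinf} is at most $\PP(U^\ep(0,x_0)=0)$, which tends to $0$ with $\ep$.\qed

\begin{lemma}\label{lem:det}
There is a countable family of functions $f$, each with $f-\la I\in\cC$ for some $\la>0$, such that the integrals of $\Pi_\tau$ determine any finite measure on the pairs $(\WW_{\cdot\wedge\tau},\tau)$, where $\WW$ is a snake trajectory with $Y\le K$ and $\tau<\infty$.
\end{lemma}
\paragraph{Proof:}
Fix a countable set of continuous functions on $[0,K]\times\RR^d$, bounded by $1$, that contains $1$ and separates points. Take $\phi_1,\ldots,\phi_k$ from this set, $k\ge0$, and a rational $\la>0$. Let $f$ be the matrix of size $k+1$ with diagonal entries $2\la$, entries $-\la\phi_i$ at $(i,i+1)$, and zeros elsewhere. Then $f-\la I\in\cC$, and the $(1,k+1)$ entry of $\Pi_\tau$ is
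\[
\la^ke^{-2\la\tau}\int_{0<s_1<\dots<s_k<\tau}\phi_1(H_{s_1})\cdots\phi_k(H_{s_k})\,ds_1\cdots ds_k .
\]
These functionals are bounded. Their linear span is an algebra, since a product of two simplices splits into simplices. They separate points: $k=0$ gives $\tau$, and $\phi_1=\dots=\phi_{k-1}=1$ gives all the moments $\int_0^\tau s^{k-1}\phi_k(H_s)ds$, hence the head on $[0,\tau]$, hence the trajectory. A countable separating family generates the $\sigma$-field of a standard Borel space. The total mass is obtained by taking $k=0$ and $\la\downarrow0$. The monotone class theorem concludes the proof.\qed

\paragraph{Proof of Theorem \ref{thm:1}:}
Let $\bQ^n$ be the law of $(\WW^n,(\tau^n_r)_{r\in\QQ_+})$ given the environment. By \eqref{first},
\begin{equation}\label{taumean}
\EE(\tau^n_{r'}-\tau^n_r)\le2Ke^{bK}(r'-r+1/n),\qquad0\le r<r'.
\end{equation}
Together with Proposition \ref{prop:tight} and \eqref{tauinf}, this shows that the laws $\EE\bQ^n$ are tight. Hence so are the random measures $\bQ^n$. We encode $B$ by countably many of its coordinates. Let $(B,\bQ)$ be a limit point in law of $(B,\bQ^n)$. Under $\EE\bQ$, $\WW$ is a snake trajectory, $\tau_r<\infty$, and $\tau_r\uparrow\infty$.

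The functional $\Pi_{\tau_r}$ is bounded and continuous. The variable $e^{-rU(0,x_0)}$ is a fixed measurable function of $B$, so it can be approximated in $L^1$ by continuous ones. Therefore \eqref{limLL} gives
\begin{equation}\label{Qchar}
\int\Pi_{\tau_r}\,d\bQ=e^{-rU(0,x_0)}\quad a.s.,\qquad r\in\QQ_+.
\end{equation}

We now identify $\tau_r$, working under $\EE\bQ$. By \eqref{Qchar} and Lemma \ref{lem:small}, the Laplace transform of $\frac1{2\ep}\int_0^{\tau_r}\chi(Y_s/\ep)ds$ tends to $e^{-\la r}$. So this variable tends to $r$ in probability. By approximation from above and below, the same holds for $\chi=\one_{[0,1]}$. In particular $r\mapsto\tau_r$ is strictly increasing, so that
\[
\ell_t=\inf\{r\in\QQ_+:\tau_r>t\}
\]
is continuous and $\ell_{\tau_r}=r$. By monotonicity, $\frac1{2\ep}\int_0^t\one_{\{Y_s\le\ep\}}ds\to\ell_t$ in probability. By \eqref{taumean} and Fatou's lemma, for each $r$ we have $\tau_r=\tau_{r+}=\inf\{t:\ell_t>r\}$ a.s. Thus the $\tau_r$ are the functionals of $\WW$ described in (b).

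Suppose that two limit points $(B,\bQ)$ and $(B,\bQ')$ are defined together, with the same $B$. By \eqref{Qchar}, Lemma \ref{lem:det} and $\tau_r\uparrow\infty$, almost surely $\WW$ has the same law under $\bQ$ and $\bQ'$. By the previous paragraph, $\bQ=\bQ'$ a.s.

We use this twice. Applied to the limit points of $(B,\bQ^n,\bQ^{n'})$ as $n,n'\to\infty$, it shows, as in \cite{GK}, that $\bQ^n$ is Cauchy in probability. Applied to two limits that are conditionally independent given $B$, it shows that the limit is a function of $B$, and that this function is the same for all environments with the given $c$ and $\Gamma$. Identity \eqref{char} extends from rational to real $r$ by right continuity. This proves the theorem for $K<\infty$.

It remains to remove the barrier. Construct the snakes for all barriers from the same family trees, and let $Y^n$ and $\tau^n_r$ now refer to the snake without barrier. Removing the barrier increases $\tau^n_r$, so \eqref{tauinf} still holds. The snakes with barriers $K$ and $\infty$ agree until $Y^n$ reaches $\lfloor nK\rfloor/n$. If this happens before $T\wedge\tau^n_r$, then one of the first $\lfloor rn\rfloor$ initial particles is $(\lfloor nK/4\rfloor,Tn^2+1)$-fast. For $K>4T/\alpha$, Lemma \ref{lem:fast} bounds the upper limit in $n$ of the probability of this event by
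\[
24\,rK^{-1}\exp\Big(\frac{bK}4-\frac{\alpha K^2}{16T}\Big),
\]
which tends to $0$ as $K\to\infty$. Hence the expected Prohorov distance between the laws $\bP^n$ with barriers $K$ and $\infty$ tends to $0$, as $n\to\infty$ and then $K\to\infty$. By completeness, the laws $\bP_B$ have a limit in probability as $K\to\infty$, and the laws $\bP^n$ without barrier converge to it. This limit is carried by the closed set of snake trajectories.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:5}

We begin with existence. The decomposition below extends the one made for $\psi=1$ in \cite[Section 5]{MXZ}.

\begin{lemma}\label{lem:exist}
For almost every $V$ there is a solution of \eqref{MP} with law $\bP_B$ and with $\ell^0=\ell$.
\end{lemma}
\paragraph{Proof:}
Theorem \ref{thm:1} allows us to choose the discrete environment. Take $m^n_k=\exp(V_{k/n}-V_{(k-1)/n})$. Then $\EE m^n_k=e^{c/n}$, $g_n\to g$ uniformly, and $m^n_k-\log m^n_k$ has variance $O(n^{-2})$. So (A1)--(A3) and \eqref{couple} hold. Pass to a subsequence along which $\bQ^n$ converges a.s., and fix a realization of $V$ for which it converges.

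For $\psi$ with compact support, put $F^n_h(w)=\frac1n\sum_{k=1}^{n\zeta}h(\frac{k-1}n,\bw(\frac kn))$. Suppose that the head is at $(k/n,x)$ with $0<k<N$, and let $m=m^n_k(x)$. Since $e^{-V_{(k-1)/n}(x)}=me^{-V_{k/n}(x)}$, the next increment of $F^n_h(\WW^n)$ has conditional mean
\begin{equation}\label{onestep}
\frac1n\,\frac m{1+m}\Big\{P_{1/n}h(\tfrac kn,\cdot)(x)-e^{-V_{k/n}(x)}\psi(\tfrac{k-1}n,x)\Big\}=\frac{\cA h(\frac kn,x)+o(1)}{2n^2}.
\end{equation}
Its conditional variance is $n^{-2}(h(\frac kn,x)^2+o(1))$. For $k=0$ and $k=N$, the mean is $\pm n^{-1}(h(\frac kn,x)+o(1))$ respectively, and the variance is $o(n^{-2})$. All errors are uniform in $k$ and $x$.

Let $n\ell^{n,0}_t$ and $n\ell^{n,K}_t$ count the steps made from levels $0$ and $N/n$ by time $t$. Then
\begin{equation}\label{doob}
F^n_h(\WW^n_t)=\frac12\int_0^t\cA h(H^n_s)ds+\int_0^t\big(h(H^n_{s-})+o(1)\big)(d\ell^{n,0}_s-d\ell^{n,K}_s)+M^{n,h}_t+o(1).
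\end{equation}
The martingales $M^{n,h}$ make $n^2$ jumps of size $O(1/n)$ per unit time. They are therefore $C$-tight, and bounded in every $L^q$ on bounded time intervals. The left side and the time integral in \eqref{doob} are $C$-tight as well.

Take $\psi$ vanishing near $t=K$, with $\psi(0,x_0)=1$. Then \eqref{doob} shows that $\ell^{n,0}$ is $C$-tight. Next take $\psi=1$ on $[0,K]$ times a large ball. This gives the $C$-tightness of $\ell^{n,K}$ stopped when $\hat\WW^n$ leaves the ball, and hence that of $\ell^{n,K}$. In particular, the time spent at the two barriers tends to $0$.

Let $(\WW,(\tau_r),\ell^0,\ell^K)$ be a joint limit point. The support properties of $\ell^0,\ell^K$ pass to the limit. Also $\ell^0_{\tau_r}=r$ for rational $r$, so $\ell^0=\ell$. In the limit, \eqref{doob} becomes \eqref{MP} with a continuous martingale $M^h$ in place of $\int h\,d\beta$, in the filtration of $(\WW,\ell^0,\ell^K)$. Moreover, $\langle M^h,M^{h'}\rangle_t=\int_0^t(hh')(H_s)ds$. By localization this extends to all $\psi$, with local martingales. Let $h_1=e^{-V}$. Then $\beta=\int h_1(H)^{-1}dM^{h_1}$ is a Brownian motion, and $M^h-\int h(H)d\beta$ has zero bracket.\qed

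For uniqueness we fix $V$ and an arbitrary solution. We apply \eqref{MP} entrywise to matrix functions $u=e^{-V}\psi$. Let $\Phi(w)$ be the value at $a=\zeta$ of the solution of
\[
\Phi'(a)=-u(a,\bw(a))\Phi(a),\qquad\Phi(0)=I.
\]

\begin{lemma}\label{lem:ito}
With $X_t=F_u(\WW_t)$, we have $d\Phi(\WW_t)=\big(-dX_t+\frac12u(H_t)^2dt\big)\Phi(\WW_t)$.
\end{lemma}
\paragraph{Proof:}
Let $s<t\le T$, and let $s^*$ minimize $Y$ on $[s,t]$. Both $\WW_s$ and $\WW_t$ prolong $\WW_{s^*}$, by pieces of durations $a$ and $a'$, say. Put $\rho=a+a'$, $D=X_s-X_{s^*}$ and $D'=X_t-X_{s^*}$. Along both pieces $u=u(H_s)+o(1)$, uniformly as $t-s\to0$, because $\{\WW_s:s\le T\}$ is compact. Hence $D=au(H_s)+o(\rho)$ and
\[
\Phi(\WW_s)=\big(I-D+\tfrac12a^2u(H_s)^2+o(\rho^2)\big)\Phi(\WW_{s^*}).
\]
The same holds for $\WW_t$, with $D'$ and $a'$. Eliminating $\Phi(\WW_{s^*})$, we obtain
\begin{equation}\label{taylor}
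\Phi(\WW_t)-\Phi(\WW_s)=\big(-(X_t-X_s)+\tfrac12(X_t-X_s)^2+o(\rho^2)\big)\Phi(\WW_s).
\end{equation}
The function $h_1=e^{-V}$ is bounded below on the range of the snake up to time $T$. So $\rho$ is at most a finite random constant times the oscillation on $[s,t]$ of the continuous semimartingale $F_{h_1}(\WW)$. By localization and Doob's inequality, the sums $\sum\rho^2$ over deterministic partitions of $[0,T]$ are bounded in probability. Now sum \eqref{taylor} over partitions whose mesh tends to $0$. By \eqref{MP}, the sums of $(X_t-X_s)^2$ converge to $\int u(H)^2dt$, and the lemma follows.\qed

The coefficients of the equation $\cA u-u^2+2f=0$ are merely continuous and may be unbounded, so we use approximate solutions.

\begin{lemma}\label{lem:pde}
Let $f$ be continuous and $\cC$-valued, and let $\ep,L>0$. There is a $\cC$-valued $\psi\in C^{1,2}$ with $\psi(K,\cdot)=0$, such that $u=e^{-V}\psi$ satisfies $|\cA u-u^2+2f|\le\ep$ on $[0,K]\times\{|x|\le L\}$.
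\end{lemma}
\paragraph{Proof:}
We have
\[
e^V(\cA u-u^2+2f)=\partial_t\psi+\tfrac12\Delta\psi+a_1\cdot\nabla\psi+a_0\psi-a_2\psi^2+\varphi,
\]
where $a_1=-\nabla V$, $a_0=\frac12(|\nabla V|^2-\Delta V)$, $a_2=e^{-V}$ and $\varphi=2e^Vf$. Cut off these four functions outside $\{|x|\le L+1\}$ and mollify them, keeping $a_2\ge0$ and $\varphi\in\cC$. Replace $\psi^2$ by $G_R(\psi)$ and set the right side equal to $0$, with $\psi(K,\cdot)=0$. This semilinear system has smooth coefficients and a Lipschitz nonlinearity. By Picard iteration and Schauder estimates it has a bounded solution in $C^{1,2}$.

Apply the Feynman--Kac formula for the scalar operator $\frac12\Delta+a_1\cdot\nabla+a_0-Ra_2$. It expresses $\psi$ as the integral of $Ra_2\Psi_R(\pi\psi)+\varphi\in\cC$ against a positive kernel, so $\psi\in\cC$. Since $|\Psi_R(\pi\psi)|\le|\psi|$, iterating the same formula bounds $|\psi|$ by the solution of the scalar linear equation with $a_2=0$ and source $|\varphi|$. Thus $|\psi|\le C$ and $|G_R(\psi)|\le C$. The bound $\|\nabla P_t\|_{\infty\to\infty}\le Ct^{-1/2}$ and Gronwall's lemma then give $|\nabla\psi|\le C$.

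These constants depend neither on $R$ nor on the mollification. By \eqref{err}, the required inequality holds for large $R$ and a sufficiently fine mollification.\qed

\paragraph{Proof of Theorem \ref{thm:2}:}
Let $f$ belong to the family of Lemma \ref{lem:det}, so that $\|\Pi_t\|\le e^{-\la t}$. Take $u$ from Lemma \ref{lem:pde} and put $u_0=u(0,x_0)$. For the given solution, let $\tau_r=\inf\{t:\ell^0_t>r\}$, and let $\sigma_L$ be the first time at which $|\hat\WW|\ge L$. Consider
\[
M_t=\Pi_t\,\Phi(\WW_t)\,e^{-(r-\ell^0_t)u_0},\qquad t\le\tau_r.
\]
Since $u\in\cC$, the last two factors have operator norm at most $1$. We have $M_0=e^{-ru_0}$. If $\tau_r<\infty$, then $Y_{\tau_r}=0$ and $M_{\tau_r}=\Pi_{\tau_r}$.

Compute $dM$ from Lemma \ref{lem:ito} and \eqref{MP}. There is no $d\ell^K$ term, because $u(K,\cdot)=0$. The two $d\ell^0$ terms cancel, because $\Phi=I$ and $u(H)=u_0$ when $Y=0$. What remains is a local martingale and the drift
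\[
-\tfrac12\Pi_t\,(\cA u-u^2+2f)(H_t)\,\Phi(\WW_t)\,e^{-(r-\ell^0_t)u_0}\,dt .
\]
Stopping at $t\wedge\tau_r\wedge\sigma_L$ and letting $t\to\infty$, we get
\[
\big\|\bE[\Pi_{\tau_r};\tau_r<\infty]-e^{-ru_0}\big\|\le\ep/\la+2\,\bE e^{-\la\sigma_L},
\]
where $\bE$ is expectation for the given solution. The matrix $u_0$ does not depend on the solution, and the right side tends to $0$ as $\ep\downarrow0$ and $L\to\infty$. Hence $\bE[\Pi_{\tau_r};\tau_r<\infty]$ is the same for all solutions.

By Lemma \ref{lem:det}, the law of $(\WW_{\cdot\wedge\tau_r},\tau_r)$ on $\{\tau_r<\infty\}$ is the same for all solutions. It has mass $1$ for the solution in Lemma \ref{lem:exist}. Since $\tau_r\uparrow\infty$, every solution has law $\bP_B$.\qed

\section{Appendix: Bounded covariances and Dalang's condition}

\paragraph{Proof of Corollary \ref{cor:mxz}:}
Let $z=\xi^n_1(x)/\sqrt n$, so that $|z|\le1/2$ and
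\[
m^n_1(x)=1+z+\rho,\qquad\rho=\frac{z^2}{2-z}=\frac{z^2}2+O(|z|^3).
\]
We have $n\EE z=\nu$ and $n\EE z^2=\bar g(x)+\nu^2/n$. Moreover, $n\EE\rho^2\le n\EE|z|^3\to0$ pointwise and boundedly in $x$. Hence $c_n\to\nu+\bar g/2$ and $g_n\to g$, pointwise and boundedly. This gives (A1), (A2) and the first part of (A3).

Further, $\sqrt n\,\eta^n_1(\phi)-\int\xi^n_1\phi\,dx\to0$ in $L^2$. The squares of the last integrals are uniformly integrable, since by dominated convergence
\[
\sup_n\Big\|\int\xi^n_1\one_{\{|\xi^n_1|>A\}}\phi\,dx\Big\|_2\le\int|\phi(x)|\sup_n\big\|\xi^n_1(x)\one_{\{|\xi^n_1(x)|>A\}}\big\|_2\,dx\to0
\]
as $A\to\infty$. Lindeberg's condition follows.\qed

\paragraph{Proof of Proposition \ref{prop:dalang}:}
Put $a(s)=(\gamma*p_s)(0)$ and $\gamma_n=\gamma*p_{1/n}$. The function $a$ is nonincreasing, and $0\le\gamma*p_s\le a(s)$. We have $c_n=0$ and $g_n(x,y)=n(e^{\gamma_n(x-y)/n}-1)$.

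Assume \eqref{dalang}. Then $\gamma_n/n\le\int_0^{1/n}a(s)ds\to0$, so $g_n(x,y)=(1+o(1))\gamma_n(x-y)$ uniformly. This gives the vague convergence, and also
\[
\kappa_n(\de)\le\frac2n\sum_{0\le k\le n\de}a\Big(\frac{2k+1}n\Big)\le2\int_0^{2\de+1/n}a(s)\,ds .
\]
The field $\eta^n_1-\Xi^n_1$ has covariance $e^{\gamma_n/n}-1-\gamma_n/n=o(1)\gamma_n/n$. So $\sqrt n\,\eta^n_1(\phi)$ differs by $o(1)$ in $L^2$ from a Gaussian variable of bounded variance, and (A3) holds.

Now assume that \eqref{dalang} fails. We use a change of measure, a standard device for directed polymers (see e.g.\ \cite{La}). Given the environment, the mean size of generation $j$ of one tree is
\[
Z_j=E_w\prod_{k=1}^jm^n_k(w_{k/n}),
\]
where $w$ is a Brownian motion started at $x_0$. This is a nonnegative martingale in $j$ with mean $1$. Fix $\de>0$, and put $J=\lfloor n\de\rfloor$ and $X=\sum_{k=1}^JP_{k/n}\Xi^n_k(x_0)$. The variable $X$ is centered Gaussian, with variance
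\[
\Sigma_n=\frac1n\sum_{k=1}^Ja\Big(\frac{2k+1}n\Big)\to\infty.
\]
Tilting the environment by $\prod_{k\le J}m^n_k(w_{k/n})$ shifts $X$ by
\[
s_n(w)=\frac1n\sum_{k=1}^J(\gamma*p_{(k+1)/n})(w_{k/n}-x_0).
\]
We have $p_s(y-z)\ge2^{-d/2}e^{-|y|^2/s}p_{s/2}(z)$, so $(\gamma*p_s)(y)\ge2^{-d/2}e^{-|y|^2/s}a(s/2)$. By the monotonicity of $a$ and Jensen's inequality, $s_n(w)\ge2^{-d/2}\Sigma_ne^{-\Theta_n}$, where $\Theta_n$ is an average of the variables $n|w_{k/n}-x_0|^2/(k+1)$ with deterministic weights. In particular $E_w\Theta_n\le d$. Consequently
\[
\PP(X\le\Sigma_n^{3/4})\to1,\qquad
\EE[Z_J;X\le\Sigma_n^{3/4}]=E_w\PP\big(X+s_n(w)\le\Sigma_n^{3/4}\big)\to0.
\]
Thus $Z_J\to0$ in probability. By the maximal inequality, so does $\sup_{j\ge J}Z_j$. Finally, $\bE^n\tau^n_r\le\frac{2r}n\sum_{j<N}Z_j$, and the terms with $j<J$ contribute at most $2r\de$ in mean. As $\de$ is arbitrary, $\tau^n_r\to0$ in probability.\qed

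\end{document}
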